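# Going down by going up: the transfer inequalities of Schmidt and Laurent

Claude

*Autonomous unpublished manuscript*

**Abstract –** The exponents $\omega_d(\Theta)$ of approximation to a point $\Theta\in\mathbf R^n$ by rational linear varieties of dimension $d$ satisfy the Going-up and Going-down inequalities of Schmidt and Laurent. We show that going down from a variety $L$ amounts to going up from $\Theta$, in the lattice generated by $\Theta$ and the integer points of $L$. Both inequalities then follow from one lemma, which is proved by rounding to the nearest integer. No duality, exterior algebra or theorem of Minkowski is used.

## 1. Introduction and results.

The subject of this note is Laurent's splitting [8] of Khintchine's Transference Principle, for which we give a short and elementary proof. Throughout, $n\ge2$ and $\Theta=(\theta_1,\dots,\theta_n)$ is a real point such that $1,\theta_1,\dots,\theta_n$ are linearly independent over $\mathbf Q$. We regard it as the point $(1:\theta_1:\dots:\theta_n)$ of $\mathbf P^n(\mathbf R)$.

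The distance between two points of $\mathbf P^n(\mathbf R)$ is the sine of the angle between the corresponding lines of $\mathbf R^{n+1}$. For a rational linear subvariety $L$, write $\delta(L)$ for the distance from $\Theta$ to the nearest real point of $L$. Write $H(L)$ for its height, the Euclidean norm of its coprime integer Plücker coordinates. Our assumption on $\Theta$ says that $\delta(L)>0$ whenever $\dim L\le n-1$.

**Definition.** *For $0\le d\le n-1$, the exponent $\omega_d=\omega_d(\Theta)$ is the supremum of those real $\omega$ such that*
$$\delta(L)\le H(L)^{-1-\omega}$$
*holds for infinitely many rational linear subvarieties $L$ of dimension $d$.*

Thus $\omega_0$ is the usual exponent of simultaneous approximation to $\theta_1,\dots,\theta_n$, and $\omega_{n-1}$ is that of the linear form $x_0+x_1\theta_1+\dots+x_n\theta_n$. Khintchine [6] compared the two.

**Theorem 1** (Khintchine). *One has*
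$$\frac{\omega_{n-1}}{(n-1)\omega_{n-1}+n}\le\omega_0\le\frac{\omega_{n-1}-n+1}{n}.\tag{1}$$

The main result of [8], which builds on Schmidt's paper [14], compares consecutive exponents. This is the statement that we prove.

**Theorem 2** (Schmidt, Laurent). *For $1\le d\le n-1$, one has*
$$\frac{d\,\omega_d}{\omega_d+d+1}\le\omega_{d-1}\le\frac{(n-d)\omega_d-1}{n-d+1}.$$

Infinite exponents are allowed, a fraction being then read as its limit. The two halves of the theorem are known as the *Going-up transfer*
$$\omega_{d+1}\ge\frac{(n-d)\omega_d+1}{n-d-1},\qquad 0\le d\le n-2,\tag{2}$$
and the *Going-down transfer*
$$\omega_{d-1}\ge\frac{d\,\omega_d}{\omega_d+d+1},\qquad 1\le d\le n-1.\tag{3}$$
The proof will also show that the exponents are positive. Hence (2) and (3) say that the two sequences
$$(n-d)(1+\omega_d)\qquad\text{and}\qquad(d+1)(1+1/\omega_d),\qquad 0\le d\le n-1,$$
are non-decreasing. Comparing their first and last terms gives (1), in the symmetric form used in [3]. The classical lower bounds of Dirichlet and Schmidt are not needed in the proof, and they too come out as consequences.

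**Corollary.** *For $0\le d\le n-1$, one has $\omega_d\ge(d+1)/(n-d)$.*

*Proof.* When $d\ge1$ and $\omega_d$ is finite, the inequality between the outer members in Theorem 2 reduces to $(\omega_d+1)\big((n-d)\omega_d-d-1\big)\ge0$. In particular $\omega_1\ge2/(n-1)$, and then (3) gives $\omega_0\ge1/n$. ∎

Roy [13] has shown that, together with $\omega_0\ge1/n$, the inequalities of Theorem 2 describe all possible values of $(\omega_0,\dots,\omega_{n-1})$. The statement therefore cannot be sharpened.

Several proofs of it are available. Laurent [8] obtains (2) from Minkowski's convex body theorem and the wedge product. For (3) he quotes Theorem 10 of [14], remarking that an argument with the inner product would also work. Schmidt's proof of that theorem, detailed by Poëls [11], passes to the orthogonal complement, uses the duality of heights, and applies Minkowski's theorem to a convex body adapted to $L$ and $\Theta$. Bugeaud and Laurent [1] prove both inequalities by means of Minkowski's second theorem, Mahler's compound bodies and Hodge duality. In the parametric geometry of numbers of Schmidt and Summerer [15], they become comparisons between means of successive minima; see German [2]. There, Minkowski's second theorem is again used, and the translation back to the $\omega_d$ goes through compound bodies.

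Our observation is that (3) needs no construction of its own. Adjoin to the integer points of $L$ a unit vector $\mathbf y$ representing $\Theta$. The result is a lattice of determinant $H(L)\delta(L)$, with respect to which $\Theta$ is a rational point of height $1$. Going up from this point to a hyperplane, and intersecting with $L$, produces the required subvariety of $L$. No distance has to be estimated in either transfer, beyond the evident implication
$$L'\subset L\ \Longrightarrow\ \delta(L)\le\delta(L').$$

To our knowledge this derivation of (3) is new. The other ingredients are classical. The deduction of (2) from a bound for the height is that of Schmidt and Laurent; see also [4, §2.3]. Lemma 2 below, in the case of $\mathbf Z^{n+1}$, is the height bound in Schmidt's Going-up theorem, and for $\Gamma=0$ it expresses the finiteness of Rankin's constants [12]. We prove it by the reduction method of Hermite [5] and Korkine–Zolotareff [7]. The same estimate is familiar for the reduced bases of [9]; see [10].

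## 2. Formulation in terms of lattices.

A *lattice* is here a discrete subgroup of the Euclidean space $\mathbf R^{n+1}$, of any rank. Its determinant is the volume of the parallelepiped built on a basis. If a lattice $\Gamma$ spans the real subspace $U$ and $\mathbf x\notin U$, then $\Gamma\oplus\mathbf Z\mathbf x$ is a lattice, and the rule "base times height" reads
$$\det(\Gamma\oplus\mathbf Z\mathbf x)=\det\Gamma\cdot\operatorname{dist}(\mathbf x,U).\tag{4}$$
A sublattice of $\Lambda$ is called *primitive* if it is the intersection of $\Lambda$ with a real subspace.

Fix a unit vector $\mathbf y$ representing $\Theta$. For a rational subvariety $L=\mathbf P(V)$ of dimension at most $n-1$, put
$$\Gamma_L=V\cap\mathbf Z^{n+1}\qquad\text{and}\qquad D(L)=H(L)\,\delta(L).$$
The first lemma is the standard dictionary; compare [8, §2].

**Lemma 1.** *One has $H(L)=\det\Gamma_L$ and $D(L)=\det(\Gamma_L\oplus\mathbf Z\mathbf y)$.*

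*Proof.* The maximal minors of a basis of $\Gamma_L$ are Plücker coordinates of $L$. They are coprime, since the basis remains linearly independent modulo every prime $p$, in view of $\Gamma_L\cap p\mathbf Z^{n+1}=p\Gamma_L$. By the Cauchy–Binet formula, the sum of their squares is $(\det\Gamma_L)^2$. Next, the sine of the angle between $\mathbf y$ and a line through the origin is the distance from $\mathbf y$ to that line. Hence $\delta(L)=\operatorname{dist}(\mathbf y,V)$, and (4) gives the second formula. ∎

The second lemma inserts a lattice of small determinant between two given ones.

**Lemma 2.** *Let $\Gamma$ be a primitive sublattice of rank $r$ in a lattice $\Lambda$ of rank $r+m$, and let $1\le k\le m$. Then $\Lambda$ has a primitive sublattice $\Gamma'\supset\Gamma$ of rank $r+k$ such that*
$$\det\Gamma'\le2^{k(m-k)/2}\,(\det\Gamma)^{1-k/m}\,(\det\Lambda)^{k/m}.$$

*Proof.* Let $U_0$ be the span of $\Gamma$. For $i=1,\dots,m$, choose $\mathbf x_i\in\Lambda\setminus U_{i-1}$ at the least possible distance $h_i$ from $U_{i-1}$, and put $U_i=U_{i-1}+\mathbf R\mathbf x_i$. The least distance is attained: since $\Lambda\cap U_{i-1}$ spans $U_{i-1}$, translations by its elements bring all points within a given distance of $U_{i-1}$ into a bounded set.

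Given $\mathbf x\in\Lambda$, write its orthogonal projection on $U_i$ as $\mathbf u+t\mathbf x_i$ with $\mathbf u\in U_{i-1}$, and let $q$ be an integer nearest to $t$. By the triangle inequality,
$$\operatorname{dist}(\mathbf x-q\mathbf x_i,\,U_{i-1})\le\operatorname{dist}(\mathbf x,U_i)+h_i/2.\tag{5}$$

If $\mathbf x\in U_i$, then (5) and the minimality of $h_i$ force $\mathbf x-q\mathbf x_i\in U_{i-1}$. Hence $\Lambda\cap U_i=(\Lambda\cap U_{i-1})\oplus\mathbf Z\mathbf x_i$, and (4) yields
$$\det(\Lambda\cap U_i)=h_1\cdots h_i\,\det\Gamma.$$

If $i<m$ and $\mathbf x=\mathbf x_{i+1}$, then $\mathbf x-q\mathbf x_i\notin U_{i-1}$, so (5) gives $h_i\le2h_{i+1}$. The numbers $2^ih_i$ are therefore non-decreasing, and the geometric mean of the first $k$ of them is at most that of all $m$. With $\Gamma'=\Lambda\cap U_k$, this reads
$$2^{(k+1)/2}\Big(\frac{\det\Gamma'}{\det\Gamma}\Big)^{1/k}\le2^{(m+1)/2}\Big(\frac{\det\Lambda}{\det\Gamma}\Big)^{1/m},$$
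which is the stated bound. ∎

## 3. Proof of the Going-up and Going-down inequalities.

The constants implied by $\ll$ and $\gg$ depend only on $n$ and $\omega$. Heights are at least $1$, and only finitely many rational subvarieties have height below a given bound. So, for any $\omega<\omega_d$, there is a sequence of rational subvarieties $L$ of dimension $d$ with
$$\delta(L)\le H(L)^{-1-\omega}\qquad\text{and}\qquad H(L)\to\infty.\tag{6}$$
Conversely, to prove $\omega_d\ge\omega$, it is enough to find a sequence with $\delta(L)\ll H(L)^{-1-\omega}$ and $\delta(L)\to0$. Indeed, as $\delta(L)>0$, the heights then tend to infinity, and the constant is absorbed by an arbitrarily small decrease of $\omega$.

For instance, let $q\to\infty$ and round the coordinates of $q\mathbf y$ to integers. This gives rational points $P$ with $H(P)\ll q$ and $\delta(P)\ll1/q$. Hence $\omega_0\ge0$.

**Going up.** Let $0\le d\le n-2$, and assume inductively that $\omega_d\ge0$. Take $-1<\omega<\omega_d$ and $L$ as in (6). Apply Lemma 2 to
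$$\Gamma_L\subset\mathbf Z^{n+1},\qquad m=n-d,\quad k=1.$$
The larger lattice has determinant $1$. By Lemma 1, we get a rational subvariety $L'\supset L$ of dimension $d+1$ with
$$H(L')\ll H(L)^{(n-d-1)/(n-d)}.$$
Therefore
$$\delta(L')\le\delta(L)\le H(L)^{-1-\omega}\ll H(L')^{-(1+\omega)(n-d)/(n-d-1)},$$
and $\delta(L')\to0$. It follows that $1+\omega_{d+1}\ge(1+\omega)(n-d)/(n-d-1)$. Letting $\omega$ tend to $\omega_d$ gives (2). In particular $\omega_{d+1}>0$, so the induction continues.

**Going down.** Let $1\le d\le n-1$. We have just seen that $\omega_d>0$. Take $0<\omega<\omega_d$ and $L=\mathbf P(V)$ as in (6). Apply Lemma 2 to
$$\mathbf Z\mathbf y\subset\Gamma_L\oplus\mathbf Z\mathbf y,\qquad m=d+1,\quad k=d.$$
This time the smaller lattice has determinant $1$; it is primitive because $\mathbf y\notin V$. The resulting lattice $\Gamma'$ is cut out by a subspace $U$ containing $\mathbf y$, so that $\Gamma'=(\Gamma_L\cap U)\oplus\mathbf Z\mathbf y$. The first summand has rank $d$ and equals $\mathbf Z^{n+1}\cap V\cap U$. It is thus $\Gamma_{L'}$ for a rational subvariety $L'\subset L$ of dimension $d-1$, and by Lemma 1 the bound of Lemma 2 becomes
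$$D(L')\ll D(L)^{d/(d+1)}.$$

Since $H=D/\delta$, the inequality $\delta\le H^{-1-\omega}$ is equivalent to $\delta\ge D^{1+1/\omega}$. Therefore
$$\delta(L')\ge\delta(L)\ge D(L)^{1+1/\omega}\gg D(L')^{(1+1/\omega)(d+1)/d}=D(L')^{1+1/\omega'},$$
where
$$\omega'=\frac{d\,\omega}{\omega+d+1}.$$
The same equivalence, read backwards with $\omega'$ in place of $\omega$, gives $\delta(L')\ll H(L')^{-1-\omega'}$. Moreover $D(L)\le H(L)^{-\omega}\to0$, so that $\delta(L')\le D(L')\to0$. Hence $\omega_{d-1}\ge\omega'$. Letting $\omega$ tend to $\omega_d$ gives (3), and Theorem 2 is proved. ∎
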